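\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\rot}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\test}{C^\infty_{0,\sigma}(\Omega)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
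\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Global branches of self-sustained time-periodic flow past a rotating body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional Navier--Stokes flow past a rigid body that
translates and rotates with constant velocities, and we look for time-periodic
solutions that are not caused by a periodic force. For a body of arbitrary
shape, a loss of stability through non-real eigenvalues is shown to produce a
global continuum of time-periodic weak solutions: it reaches arbitrarily large
Reynolds numbers, or arbitrarily large periods, or another steady flow. The
eigenvalues need not be simple or cross transversally, and no condition relates
the period to the angular velocity. For a body of revolution we obtain a global
continuum of smooth rotating waves, and the alternative of large periods
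disappears. We also prove that an axisymmetric flow that has an unstable
non-axisymmetric mode and no neutral mode is accompanied, at the same Reynolds
number, by a smooth rotating wave or by a second axisymmetric flow. This holds
at any distance from the threshold of instability.
\end{abstract}

\section{Introduction}

We study the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\partial_tu+\omega\rot u-\lambda\partial_1u-\nu\Delta u+u\cdot\nabla u+\nabla p&=0
&&\text{in }\R\times\Omega,\\
\Div u&=0&&\text{in }\R\times\Omega,\\
u&=\lambda e_1+\omega e_1\wedge x&&\text{on }\R\times\partial\Omega,\\
\lim_{|x|\to\infty}u(t,x)&=0&&\text{for }t\in\R,
\end{aligned}\right.
\end{equation}
where $\Omega\subset\R^3$ is an exterior domain with smooth boundary and
\[
\rot u\coloneqq e_1\wedge u-(e_1\wedge x)\cdot\nabla u .
\]
It governs, in the frame of the body, a viscous liquid around a rigid body with
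translational velocity $\lambda e_1$ and angular velocity $\omega e_1$. We fix
$\lambda>0$ and $\omega\geq0$ and vary the viscosity $\nu>0$, so that $1/\nu$
plays the role of the Reynolds number. The data do not depend on time.
Nevertheless, beyond a critical Reynolds number the wake is observed to
oscillate, and the oscillation persists over a wide range of Reynolds numbers.
The aim of this article is to construct such flows without confining ourselves
to a neighborhood of their onset.

Most of the theory of time-periodic flow past a body concerns periodic data.
Galdi and Silvestre \cite{GS06} obtained weak solutions for data of any size.
For \eqref{sys}, however, the solution they provide may be the steady one.
Strong solutions with precise decay are known for small data
\cite{Galdi22,Hishida}. Eiter \cite{Eiter} developed a linear theory in
homogeneous Sobolev spaces that requires the ratio of the frequency to $\omega$
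to be rational, and he showed that its estimates fail in $L^2(\R^3)$ for
irrational ratios. The cause is the essential spectrum, which touches the
imaginary axis at every point of $i\omega\Z$; see \cite{FN}. For self-sustained
oscillations the frequency is an unknown that varies continuously, so an
arithmetic condition cannot be imposed.

The known results on self-sustained oscillations in exterior domains are local.
After work by Sazonov \cite{Sazonov} and, in the whole space, by Melcher,
Schneider and Uecker \cite{MSU}, Galdi proved Hopf bifurcation theorems for the
flow past a translating body \cite{Galdi16,Galdi15} and for a falling sphere
\cite{Galdi21}. They assume a simple, non-resonant pair of eigenvalues that
crosses the imaginary axis transversally, and they yield solutions of small
amplitude. Global methods have been applied to steady flows past a body
\cite{Galdi07}. Global Hopf bifurcation goes back to Alexander and Yorke
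\cite{AY} and was developed in \cite{CMP,Ize,Fiedler,BKMR}, among other works.
These theories rest on compactness properties that \eqref{sys} lacks. The
linearization has no spectral gap and no compact resolvent, and it is not known
whether large time-periodic solutions are regular; see \cite{EiterReg} for
conditional results. To our knowledge, no global result on time-periodic
solutions to \eqref{sys} is available, even for $\omega=0$.

We prove three such results. Theorem~\ref{thm:P} is a global Hopf bifurcation
theorem for a body of arbitrary shape. Theorem~\ref{thm:R} gives a global branch
of smooth rotating waves for a body of revolution. Theorem~\ref{thm:fixed}
involves no bifurcation parameter and derives the existence of a second flow
from linear instability at the given Reynolds number. As in the local theory,
the hypotheses concern the spectrum of a steady flow.

The proofs never invert the time-periodic linear operator, and this is why no
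arithmetic condition appears. We use instead that a steady flow $U$ belongs to
$L^3(\Omega)$ when $\lambda>0$. In the energy balance of a perturbation $w$, the
time derivative, the drift, the rotation and the nonlinear term all cancel, and
what remains is
\begin{equation}\label{eq:idea}
\nu\int_\T\int_\Omega|\nabla w|^2=\int_\T\int_\Omega(w\cdot\nabla w)\cdot U .
\end{equation}
The right-hand side is compact with respect to the left-hand side. Hence a
sequence of approximate periodic solutions that collapses onto $U$ cannot escape
to spatial infinity after normalization, and it converges to a neutral mode.
The same observation shows that Galerkin approximations have the correct number
of unstable eigenvalues, although there is no spectral gap. These two facts allow
us to carry a finite-dimensional topological obstruction over to \eqref{sys}.

Section~\ref{sec:notation} contains the notation and Section~\ref{sec:main} the
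main results. Auxiliary statements are collected in Section~\ref{sec:prelim}.
We study the linearized problem in Section~\ref{sec:linear} and the approximate
nonlinear problem in Section~\ref{sec:approx}. The global branches are
constructed in Section~\ref{sec:global}, and Section~\ref{sec:fixed} treats a
fixed Reynolds number.

\section{Notation}\label{sec:notation}

We write $\Omega_R\coloneqq\Omega\cap\{|x|<R\}$. The norm of $L^q(\Omega)$ is
$\norm{\cdot}_q$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\Omega)$,
antilinear in the second argument. The space of smooth solenoidal fields with
compact support in $\Omega$ is $\test$. Its completion in the norm
$\norm{\nabla v}_2$ is $\V$, and $\V'$ is the antidual of $\V$. We have
$\norm v_6\le C\norm{\nabla v}_2$ and $\norm{v/|x|}_2\le2\norm{\nabla v}_2$ on
$\V$. Flows are real. For eigenfunctions and Fourier coefficients we pass to the
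complexified spaces without changing the notation.

We rescale time by $\tau=\alpha t$, so that the period is $2\pi/|\alpha|$ and
$\tau$ ranges over $\T\coloneqq\R/2\pi\Z$. The measure on $\T$ is normalized, and
$w_k\coloneqq\int_\T w\,e^{-ik\tau}\dd\tau$ is the $k$-th Fourier coefficient of
$w$. Sequences carry upper indices when they consist of vector fields. We set
\[
H\coloneqq L^2(\T;\V),\qquad
\norm w_H^2\coloneqq\int_\T\norm{\nabla w}_2^2\dd\tau,\qquad
\norm w_*^2\coloneqq\int_\T\int_\Omega e^{-|x|}|w|^2\dd x\dd\tau .
\]
On bounded subsets of $H$, convergence in $\norm\cdot_*$ is the same as
convergence in $L^2(\T\times\Omega_R)$ for all $R$.

A triple $(\nu,\alpha,u)$ is a \emph{weak solution} if $u\in L^2(\T;L^6(\Omega))$
is solenoidal, satisfies $\nabla u\in L^2(\T\times\Omega)$ and the boundary
condition in \eqref{sys}, and
\[
\alpha\frac{\mathrm d}{\mathrm d\tau}(u,\varphi)+\nu(\nabla u,\nabla\varphi)
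+(\omega\rot u-\lambda\partial_1u+u\cdot\nabla u,\varphi)=0\quad\text{in }\mathcal D'(\T)
\]
for all $\varphi\in\test$. A weak solution that does not depend on $\tau$ is a
\emph{steady flow}. We also admit $\alpha=\pm\infty$, and then $u$ is required to
be a steady flow. Sets of triples carry the metric
\begin{equation}\label{eq:metric}
|\nu-\nu'|+|\arctan\alpha-\arctan\alpha'|+\norm{u-u'}_* .
\end{equation}
A \emph{branch} is a family of steady flows $U_\nu$ with viscosity
$\nu\in J=[\nu_-,\nu_+]\subset(0,\infty)$ that is continuous in the norm
$\norm U_3+\norm{\nabla U}_2$. Each steady flow has finite norm by
Proposition~\ref{prop:known}. We write $J^\circ\coloneqq(\nu_-,\nu_+)$.

The linearization at a steady flow $U$ is the form
\begin{equation}\label{eq:form}
\ell(v,\varphi)\coloneqq\nu(\nabla v,\nabla\varphi)
+(\omega\rot v-\lambda\partial_1v+U\cdot\nabla v+v\cdot\nabla U,\varphi).
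\end{equation}
A number $z$ with $\re z\ge0$ is an \emph{eigenvalue} of $U$ if there is
$v\in\V\setminus\{0\}$, with $v\in L^2(\Omega)$ in the case $\re z>0$, such that
\begin{equation}\label{eq:eigen}
z(v,\varphi)+\ell(v,\varphi)=0\qquad\text{for all }\varphi\in\test .
\end{equation}
The eigenvalue is \emph{neutral} if $\re z=0$ and \emph{unstable} if $\re z>0$.
We call $U$ \emph{hyperbolic} if it has no neutral eigenvalue. This places no
restriction on the essential spectrum. In this case $n(U)$ denotes the total
algebraic multiplicity of the unstable eigenvalues, which is finite by
Proposition~\ref{prop:count}.

Let $Q(\theta)$ be the rotation by the angle $\theta$ about the $x_1$-axis. The
body is a \emph{body of revolution} if $Q(\theta)\Omega=\Omega$ for all $\theta$.
Then we set $(Q_\theta v)(x)\coloneqq Q(\theta)v(Q(\theta)^\top x)$, so that
$\frac{\mathrm d}{\mathrm d\theta}Q_\theta v=\rot Q_\theta v$. A field has
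\emph{wavenumber} $k\in\Z$ if $Q_\theta v=e^{ik\theta}v$ for all $\theta$. It is
\emph{axisymmetric} if this holds with $k=0$, and \emph{$m$-fold symmetric} if
$Q_{2\pi/m}v=v$. If $U$ is axisymmetric, the linearization preserves
wavenumbers, and $n_k(U)$ is the part of $n(U)$ that belongs to wavenumber $k$.

A \emph{rotating wave} is a weak solution of the form $u(\tau)=Q_\tau V$. Its
profile $V$ solves
\begin{equation}\label{eq:wave}
(\alpha+\omega)\rot V-\lambda\partial_1V-\nu\Delta V+V\cdot\nabla V+\nabla p=0,
\qquad\Div V=0
\end{equation}
with the boundary condition of \eqref{sys}. Thus $V$ is smooth up to the boundary
by the regularity theory for steady flows \cite[Chapters X and XI]{GaldiBook}.
The pattern turns rigidly, with angular velocity $\alpha$ relative to the body
and $\alpha+\omega$ relative to an inertial observer. Axisymmetric steady flows
are rotating waves for every $\alpha$.

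\section{Main Results}\label{sec:main}

We begin with a body of arbitrary shape.

\begin{thm}\label{thm:P}
Let $(U_\nu)_{\nu\in J}$ be a branch with the following properties:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item Zero is not an eigenvalue of any $U_\nu$, and there are only finitely many
pairs $(\nu,z)$ such that $z$ is a neutral eigenvalue of $U_\nu$.
\item The flows $U_{\nu_-}$ and $U_{\nu_+}$ are hyperbolic, and
$n(U_{\nu_-})\neq n(U_{\nu_+})$.
\end{enumerate}
Then there is a closed connected set $\cC$ of weak solutions $(\nu,\alpha,u)$
with $\alpha\in(0,\infty]$, each of them a limit of time-dependent weak
solutions, such that the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item A point $(\nu,\alpha,U_\nu)$ with $\nu\in J^\circ$ belongs to $\cC$ only if
$\alpha<\infty$ and $ik\alpha$ is an eigenvalue of $U_\nu$ for some integer
$k\ge1$.
\item The set $\cC$ contains time-dependent solutions $(\nu_j,\alpha_j,u^j)$ with
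$\nu_j\to\nu_0\in J^\circ$, $\alpha_j\to\alpha_0$ and
$\norm{u^j-U_{\nu_j}}_H\to0$, where $i\alpha_0$ is an eigenvalue of $U_{\nu_0}$.
They are strong solutions in the sense that
\[
\nabla(u^j-U_{\nu_j})\in L^\infty(\T;L^2(\Omega)),\qquad
\nabla^2(u^j-U_{\nu_j})\in L^2(\T\times\Omega).
\]
\item At least one of the following alternatives occurs:
\begin{enumerate}[label=\textup{\roman*.}]
\item The Reynolds number $1/\nu$ is unbounded on $\cC$.
\item The period $2\pi/\alpha$ is unbounded on $\cC$.
\item The set $\cC$ contains a steady flow other than the flows $U_\nu$ with
viscosity $\nu\in J^\circ$.
\end{enumerate}
\end{enumerate}
\end{thm}

If one simple pair of eigenvalues crosses the imaginary axis, then $n$ changes by
two. The theorem also covers multiple, resonant and tangential crossings, and the
crossing may take place at a nonzero point of $i\omega\Z$, inside the essential
spectrum. As in \cite{AY}, the period $2\pi/\alpha$ need not be the minimal one.

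For a body of revolution the whole continuum consists of smooth solutions, and
only two alternatives remain. No condition on neutral eigenvalues of nonzero
wavenumber is needed in the interior of $J$.

\begin{thm}\label{thm:R}
Let the body be a body of revolution, let $m\geq1$, and let $(U_\nu)_{\nu\in J}$
be a branch of axisymmetric flows none of which has the eigenvalue zero with an
axisymmetric eigenfunction. Suppose that $U_{\nu_-}$ and $U_{\nu_+}$ are
hyperbolic and that $n_m(U_{\nu_-})\ne n_m(U_{\nu_+})$. Then there is a closed
connected set $\cC$ of smooth $m$-fold symmetric rotating waves with
$\alpha\in[-\infty,\infty]$, each of them a limit of non-axisymmetric ones. It
contains non-axisymmetric waves that converge to a flow $U_{\nu_0}$ with
$\nu_0\in J^\circ$, and at least one of the following alternatives occurs:
\begin{enumerate}[label=\textup{\roman*.}]
\item The set $\cC$ contains a non-axisymmetric rotating wave for every
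$\nu\in(0,\nu_-]$.
\item The set $\cC$ contains an axisymmetric steady flow other than the flows
$U_\nu$ with viscosity $\nu\in J^\circ$.
\end{enumerate}
\end{thm}

The third result concerns one Reynolds number, which may be arbitrarily large.

\begin{thm}\label{thm:fixed}
Let the body be a body of revolution, and let $U$ be a hyperbolic axisymmetric
steady flow with $n_m(U)\geq1$ for some $m\ge1$. Then, for the same values of
$\nu$, $\lambda$ and $\omega$, there exists a second axisymmetric steady flow or a
smooth $m$-fold symmetric rotating wave that is not axisymmetric.
\end{thm}

In particular, as long as the axisymmetric flow is unique, a non-axisymmetric
rotating wave exists at every Reynolds number at which this flow is hyperbolic
and has an unstable non-axisymmetric mode.

\begin{rem}
Computations indicate that the flow past a sphere becomes unstable to wavenumber
one \cite{NA}, and that a sphere spinning about the direction of motion has wakes
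that turn rigidly at a rate different from its own \cite{KC}. We do not verify
the spectral hypotheses for a specific body, and we do not decide between the
alternatives. In Theorem~\ref{thm:P} we do not claim regularity far from the
branch. In Theorems~\ref{thm:R} and~\ref{thm:fixed} the value of $\alpha$ is not
prescribed, so a wave may be at rest in one of the two frames, as happens at the
first instability of the non-rotating sphere.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

For $U\in L^3(\Omega)^3$ and $v,\varphi\in\V$ we define
\[
q_U(v)\coloneqq\re\int_\Omega(v\cdot\nabla\bar v)\cdot U\dd x,\qquad
\langle B_Uv,\varphi\rangle\coloneqq
\int_\Omega\bigl[(U\cdot\nabla v)\cdot\bar\varphi-(v\cdot\nabla\bar\varphi)\cdot U\bigr]\dd x .
\]
The inequalities of H\"older and Sobolev give
\begin{equation}\label{eq:q.bound}
|q_U(v)|\le C\norm U_3\norm{\nabla v}_2^2,\qquad
\norm{B_U}_{\V\to\V'}\le C\norm U_3 .
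\end{equation}
If $U$ is solenoidal, then $B_U$ represents the last two terms in
\eqref{eq:form}, and $\re\langle B_Uv,v\rangle=-q_U(v)$. We use the following
known facts.

\begin{prop}\label{prop:known}\leavevmode
\begin{enumerate}[label=\textup{\roman*.}]
\item Every steady flow is smooth and belongs to $L^q(\Omega)$ for all
$q\in(2,\infty)$.
\item For all sufficiently large $\nu$ there is a steady flow $U_*$ with
$\sup|x||U_*(x)|<\nu/2$. It is axisymmetric if the body is a body of revolution.
\item For each $\varepsilon>0$ there is a smooth solenoidal field $a$ of bounded
support that has the boundary values in \eqref{sys} and satisfies
$|q_a(v)|\le\varepsilon\norm{\nabla v}_2^2$ on $\V$.
\item A solenoidal field in $L^3(\Omega)$ with vanishing boundary values is a
limit in $L^3(\Omega)$ of fields from $\test$.
\end{enumerate}
\end{prop}

Statement i.\ requires $\lambda\neq0$. It is due to Babenko for $\omega=0$, see
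\cite[Theorem X.6.4]{GaldiBook}, and to Galdi and Kyed \cite{GK} for
$\omega\ne0$. Statement ii.\ is the existence and uniqueness theorem for small
data of \cite{GS07}, applied to $U_*/\nu$; the symmetry follows from uniqueness.
Statement iii.\ is the Leray--Hopf extension. For iii.\ and iv.\ see
\cite[Chapters III and X]{GaldiBook}.

\begin{lem}\label{lem:compact}\leavevmode
\begin{enumerate}[label=\textup{\roman*.}]
\item The operator $B_U\colon\V\to\V'$ is compact. If $U^j\to U$ in $L^3(\Omega)$,
$w^j\rightharpoonup w$ in $H$ and $\norm{w^j-w}_*\to0$, then
$\int_\T q_{U^j}(w^j)\dd\tau\to\int_\T q_U(w)\dd\tau$. Likewise
$q_{U^j}(v^j)\to q_U(v)$ if $v^j\rightharpoonup v$ in $\V$.
\item If $v\in\V$ and $(v,\varphi)=0$ for all $\varphi\in\test$, then $v=0$.
Given $R,\varepsilon>0$, there are $\varphi^1,\dots,\varphi^r\in\test$ such that
\begin{equation}\label{eq:Ehrling}
\norm v_{L^2(\Omega_R)}\le\varepsilon\norm{\nabla v}_2+\sum_{i=1}^r|(v,\varphi^i)|
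\qquad\text{for all }v\in\V .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:q.bound} it suffices to prove i.\ for a fixed bounded field $U$ of
bounded support. Then $v\mapsto|U|v$ is compact from $\V$ to $L^2(\Omega)$, and
$|U|w^j\to|U|w$ in $L^2(\T\times\Omega)$. Each expression pairs such a product
with a gradient, and the claims follow.

In ii.\ we have $\curl v=0$, and $\norm{\nabla v}_2=\norm{\curl v}_2$ on $\V$.
For \eqref{eq:Ehrling}, consider the set of all $v\in\V$ with
$\norm v_{L^2(\Omega_R)}=1$ and $\norm{\nabla v}_2\le1/\varepsilon$. It is weakly
compact by Rellich's theorem, and it is covered by the weakly open sets
$\{|(v,\varphi)|>1\}$, $\varphi\in\test$. A finite subcover gives
\eqref{eq:Ehrling}.
\end{proof}

The next lemma is the sum formula of global Hopf bifurcation in finite
dimensions; compare \cite{CMP,Ize,Fiedler}. We include a proof of the version
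that we need, using the familiar device of taking powers of the coordinates to
make a circle action free. Let $W=W_0\oplus W_1\oplus\dots\oplus W_\kappa$ be
finite-dimensional, with $W_0$ real and $W_k$ complex for $k\ge1$, and let
$\theta\in\T$ act on $W_k$ as multiplication by $e^{ik\theta}$. We write
$v=(v_0,v_\perp)$ with $v_0\in W_0$. An equivariant linear map $A$ consists of
blocks $A_k$ on $W_k$, which are complex linear for $k\geq1$.

\begin{lem}\label{lem:circle}
Let $\cO\subset W\times\R^2$ be bounded, open and invariant, and let $F$ be a
continuous equivariant map from a neighborhood of $\overline\cO$ to $W$. Set
\[
D\coloneqq\{p:(0,p)\in\cO\},\qquad\Sigma\coloneqq\{p:(0,p)\in\overline\cO\}.
\]
Assume that $F(v,p)=A(p)v+O(|v|^2)$ uniformly for $p$ near $\Sigma$, where $A$ is
continuous and $\det A_0$ is nonzero and of one sign. Assume further:
\begin{enumerate}[label=\textup{(\alph*)}]
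\item Every zero $(v,p)\in\overline\cO$ of $F$ with $v\in W_0$ has $v=0$.
\item Every zero $(v,p)\in\partial\cO$ of $F$ has $v=0$, and $A(p)$ is invertible
whenever $(0,p)\in\partial\cO$.
\end{enumerate}
Then the Brouwer degree $d_k\coloneqq\deg(\det A_k,D,0)$ vanishes for every
$k\ge1$.
\end{lem}

\begin{proof}
It suffices to prove that $\sum_{k\ge1}d_k/k=0$. Indeed, for each $j\geq1$ the sum
of the spaces $W_k$ with $j\mid k$ is the fixed space of a subgroup, so the
restriction of $F$ to it satisfies the same hypotheses. This gives
$\sum_{j\mid k}d_k/k=0$ for all $j$, and downward induction on $j$ yields $d_j=0$.

Choose complex coordinates $y_1,\dots,y_r$ on $W_1\oplus\dots\oplus W_\kappa$
with weights $k_1,\dots,k_r$, and let $h\coloneqq k_1\cdots k_r$. For $\zeta$ in
the unit sphere of $\C^r$ put
\[
\Phi(\zeta)\coloneqq(\zeta_1^{k_1},\dots,\zeta_r^{k_r}),\qquad
\Psi(v_0,y)\coloneqq(v_0,y_1^{h/k_1},\dots,y_r^{h/k_r}).
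\]
For $\rho>0$ define
\[
s_\rho(v_0,\zeta,p)\coloneqq\Psi\bigl(F(v_0,\rho\Phi(\zeta),p)\bigr)
\qquad\text{whenever }(v_0,\rho\Phi(\zeta),p)\in\cO .
\]
Replacing $\zeta$ by $e^{i\theta}\zeta$ multiplies the last $r$ components by
$e^{ih\theta}$. Hence $s_\rho$ is a section of an oriented vector bundle of rank
$\dim W_0+2r$ over an open subset of $W_0\times\C P^{r-1}\times\R^2$, which is an
oriented manifold of the same dimension. By (b), the zeros form a compact set as
$\rho$ ranges over a compact subset of $(0,\infty)$. Thus their algebraic number
$e(\rho)$ is defined and independent of $\rho$. For large $\rho$ the domain is
empty, so $e(\rho)=0$.

We now compute $e(\rho)$ for small $\rho$. By (b) there is an open set $D'$ with
$\overline{D'}\subset D$ that contains all $p\in\Sigma$ at which $A(p)$ is
singular. By (a), zeros of $F$ with $0\ne v_\perp\to0$ satisfy $v\to0$, and they
can accumulate only at such $p$. Hence, for small $\delta$ and $\rho\ll\delta$,
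all zeros of $s_\rho$ have $|v_0|<\delta$ and $p\in D'$. We deform $F$ into
$A(p)v$ through the maps $F(tv,p)/t$, $0<t\le1$. Their zeros with $|v|\le2\delta$
and $p\in\overline{D'}$ satisfy $|v_0|\le C|v|^2$, and they satisfy $v=0$ if
$p\in\partial D'$. So no zero of the section crosses the boundary, and we may
assume that $F(v,p)=A(p)v$.

After a small perturbation, the blocks are smooth, the functions $\det A_k$ with
$k\geq1$ have finitely many zeros in $D'$, all of them regular, and no two of
these functions have a common zero. Let $p_*$ be a zero of $\det A_k$. Then
$A_k(p_*)$ has corank one. On a small disc around $p_*$, multiplication by
invertible matrices turns $A_k$ into $\operatorname{diag}(\xi(p),1,\dots,1)$,
where $\xi$ has the same local degree $\pm1$ as $\det A_k$. Invertible complex
matrix functions on a disc are homotopic to the identity. We may therefore assume
that the blocks with $k\geq1$ form a diagonal matrix with the entry $\xi(p)$ in
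one position $j$ with $k_j=k$ and with ones elsewhere. The section then has a
single zero over the disc. In the chart $\zeta_j\ne0$ it is given, up to positive
factors, by
\[
\bigl(A_0v_0,\ ((\zeta_i/\zeta_j)^h)_{i\ne j},\ \xi(p)^{h/k}\bigr).
\]
Its local degree is $(\operatorname{sgn}\det A_0)\,h^r/k$ times that of $\xi$.
Summation gives $0=e(\rho)=\pm h^r\sum_kd_k/k$.
\end{proof}

\section{The linearized problem}\label{sec:linear}

In this section $(U_\nu)_{\nu\in J}$ is a branch, possibly with $\nu_-=\nu_+$,
and $\ell_\nu$ is the form \eqref{eq:form} of $U_\nu$. For solenoidal
$\varphi\in H^1_0(\Omega)$ of bounded support put
$\norm\varphi_Y\coloneqq\norm{(1+|x|)\varphi}_2+\norm{\nabla\varphi}_2$. For
$v\in\V$, the inequalities of Hardy and Sobolev give
\begin{equation}\label{eq:Y}
|(v,\varphi)|+|\ell_\nu(v,\varphi)|\le C\norm{\nabla v}_2\norm\varphi_Y,\qquad
|(v\cdot\nabla v,\varphi)|\le C\norm{\nabla v}_2^2\norm\varphi_Y .
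\end{equation}

We use Heywood's Galerkin spaces \cite{Heywood}. Let $E_N$ be a finite sum of
eigenspaces of the Stokes operator on $\Omega_{R_N}$, with the functions extended
by zero. Fix a countable subset of $\test$ that is dense for $\norm\cdot_Y$.
Choose $R_N\to\infty$, and then the number of eigenspaces, so large that the first
$N$ members of this subset have distance less than $1/N$ from $E_N$. Then
\begin{equation}\label{eq:G}
\text{for each }\varphi\in\test\text{ there are }\varphi^N\in E_N
\text{ with }\norm{\varphi^N-\varphi}_Y\to0 .
\end{equation}
For a body of revolution, $E_N$ is invariant under all $Q_\theta$. Define the
operator $L_N(\nu)$ on $E_N$ by $(L_N(\nu)v,\varphi)=\ell_\nu(v,\varphi)$. A
\emph{Galerkin eigenpair} is a pair $(z,v)$ with $v\in E_N\setminus\{0\}$ and
$zv+L_N(\nu)v=0$. Since $\rot$ and $\partial_1$ are skew-symmetric, it satisfies
\begin{equation}\label{eq:adm}
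\re z\,\norm v_2^2+\nu\norm{\nabla v}_2^2\le q_{U_\nu}(v)
\end{equation}
with equality. We call an eigenpair $(z,v)$ of $U_\nu$ \emph{admissible} if it
satisfies \eqref{eq:adm}, where the first term is omitted for $\re z=0$.

\begin{lem}\label{lem:pairs}
Let $\nu_j\to\nu$ in $J$. Let $(z_j,v^j)$ be admissible eigenpairs of
$U_{\nu_j}$, or Galerkin eigenpairs of $L_{N_j}(\nu_j)$ with $N_j\to\infty$, such
that $\re z_j\ge0$ and $\norm{\nabla v^j}_2=1$. Along a subsequence, $z_j\to z$
and $v^j\rightharpoonup v$ in $\V$, where $(z,v)$ is an admissible eigenpair of
$U_\nu$. If $v^j$ has wavenumber $k_j$, then $k_j$ can be taken constant along
this subsequence.
\end{lem}

\begin{proof}
Let $v$ be a weak limit. By \eqref{eq:adm} and Lemma~\ref{lem:compact} we have
$q_{U_\nu}(v)\ge\nu$, so that $v\ne0$. Choose $\varphi\in\test$ with
$(v,\varphi)\neq0$. Testing with $\varphi$, or with $\varphi^{N_j}$, and using
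\eqref{eq:Y}, we see that $(z_j)$ is bounded. We can now pass to the limit in the
equation, and in \eqref{eq:adm} by lower semicontinuity. If $\re z>0$, then
\eqref{eq:adm} bounds $v^j$ in $L^2(\Omega)$, so $v\in L^2(\Omega)$. Finally,
fields of different wavenumbers are orthogonal in $\V$, so $|k_j|\to\infty$ would
imply $v=0$.
\end{proof}

Let $X\coloneqq\V\cap L^2(\Omega)$, and let $\ell^0$ be the form \eqref{eq:form}
without the terms that contain $U$.

\begin{lem}\label{lem:resolvent}
Let $\re z>0$ and $f\in X'$. There is a unique $v=G(z)f\in X$ with
$z(v,\varphi)+\ell^0(v,\varphi)=\langle f,\varphi\rangle$ for all
$\varphi\in\test$, and
\begin{equation}\label{eq:resolvent.energy}
\re z\,\norm v_2^2+\nu\norm{\nabla v}_2^2=\re\langle f,v\rangle .
\end{equation}
Let $G_N(z)f\in E_N$ solve the same equation for all $\varphi\in E_N$. Then
$G_N(z)\to G(z)$ and $G_N(z)^*\to G(z)^*$ strongly as operators from $X'$ to $X$.
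\end{lem}

\begin{proof}
Let $v\in X$ be any solution. Let $\chi_R(x)=\chi(|x|/R)$ be a cut-off function
that equals $1$ for $|x|\le R$ and $0$ for $|x|\ge2R$. On the annulus
$S_R=\{R<|x|<2R\}$, Bogovski\u{\i}'s operator \cite[Section III.3]{GaldiBook}
yields $b^R\in H^1_0(S_R)$ with $\Div b^R=\nabla\chi_R\cdot v$ and
\[
\norm{b^R}_2+R\norm{\nabla b^R}_2\le C\norm v_{L^2(S_R)} .
\]
The field $\chi_Rv-b^R$ is a legitimate test function, and it converges to $v$ in
$X$. Since $\chi_R$ is radial, $\re(\rot v,\chi_Rv)=0$. Moreover,
$|(\rot v,b^R)|=|(v,\rot b^R)|\le C\norm v_{L^2(S_R)}^2\to0$, and
$\re(\partial_1v,v)=0$. This proves \eqref{eq:resolvent.energy} and uniqueness.

The fields $G_N(z)f$ satisfy \eqref{eq:resolvent.energy} as well, so they exist
and are bounded in $X$. By \eqref{eq:Y} and \eqref{eq:G}, each weak limit is a
solution. This gives existence and weak convergence. By
\eqref{eq:resolvent.energy} the corresponding norms converge, so the convergence
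is strong. The adjoints solve the same problem with $(\bar z,-\lambda,-\omega)$
in place of $(z,\lambda,\omega)$.
\end{proof}

\begin{prop}\label{prop:count}
Let $U=U_\nu$ be hyperbolic. Then $n(U)$ is finite. For large $N$, the polynomial
$\det(z+L_N(\nu))$ has no imaginary roots and exactly $n(U)$ roots with
$\re z>0$. If the body and $U$ are axisymmetric, the restriction of $L_N(\nu)$ to
wavenumber $k$ accounts for exactly $n_k(U)$ of these roots.
\end{prop}

\begin{proof}
Let $B=B_U$. The family $I+G(z)B$ on $X$ is analytic for $\re z>0$ by the
resolvent identity, and $G(z)B$ is compact. It fails to be invertible exactly at
the unstable eigenvalues. Their eigenpairs are admissible by
\eqref{eq:resolvent.energy}. By Lemma~\ref{lem:pairs} and hyperbolicity, these
eigenvalues form a compact subset of $\{\re z>0\}$, which is finite by the
analytic Fredholm theorem. Let $\Gamma$ be a contour in $\{\re z>0\}$ that
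encloses them. By Lemma~\ref{lem:pairs}, for large $N$ it also encloses all
Galerkin eigenvalues with $\re z\ge0$.

The resolvent of the linearized operator on $L^2_\sigma(\Omega)$ is
\[
(I+GB)^{-1}G=G-(I+GB)^{-1}GBG .
\]
Since $G$ is analytic inside $\Gamma$, the Riesz projection of the unstable
eigenvalues is
\[
P=-\frac1{2\pi i}\oint_\Gamma(I+G(z)B)^{-1}G(z)BG(z)\dd z .
\]
It is compact, so its rank $n(U)$ is finite. The same formula with $G_N$ defines
a projection $P_N$, namely the Riesz projection of $L_N(\nu)$ composed with the
orthogonal projection onto $E_N$. Since $B$ is compact,
Lemma~\ref{lem:resolvent} implies $G_NB\to GB$ and $G_NBG_N\to GBG$ in operator
norm. The convergence is uniform on $\Gamma$, because the $G_N$ are uniformly
Lipschitz there. Hence $\norm{P_N-P}\to0$, and the ranks agree for large $N$. In
the symmetric case both projections commute with all $Q_\theta$, and the ranks
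agree for each wavenumber.
\end{proof}

\section{The approximate problem}\label{sec:approx}

The continuum that we seek may leave the interval $J$, so we first extend the
branch to a family of reference fields. Fix $\nu_1>\nu_+$ and a flow $U_*$ with
viscosity $\nu_1$ as in Proposition~\ref{prop:known}. Set $U_\nu\coloneqq U_{\nu_-}$
for $\nu<\nu_-$ and $U_\nu\coloneqq U_*$ for $\nu\ge\nu_1$, and interpolate
linearly on $[\nu_+,\nu_1]$. We define $\ell_\nu$ and $L_N(\nu)$ for all $\nu>0$
by the same formulas as before. The residual of $U_\nu$ is
\[
\langle g_\nu,\varphi\rangle\coloneqq-\nu(\nabla U_\nu,\nabla\varphi)
-(\omega\rot U_\nu-\lambda\partial_1U_\nu+U_\nu\cdot\nabla U_\nu,\varphi).
\]
Every steady flow $U$ lies in $L^4(\Omega)$, so its equation shows that
$\omega\rot U-\lambda\partial_1U$ defines an element of $\V'$. Therefore
$g_\nu\in\V'$ depends continuously on $\nu$. It vanishes for $\nu\in J$ and for
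$\nu=\nu_1$.

The triple $(\nu,\alpha,U_\nu+w)$ with $w\in H$ is a weak solution if
\begin{equation}\label{eq:modes}
ik\alpha(w_k,\varphi)+\ell_\nu(w_k,\varphi)+((w\cdot\nabla w)_k,\varphi)
=\delta_{k0}\langle g_\nu,\varphi\rangle
\end{equation}
for all $k\in\Z$ and $\varphi\in\test$. For $\alpha=\pm\infty$, the equations with
$k\neq0$ are to be read as $w_k=0$. We treat two cases simultaneously.
\begin{itemize}
\item[(P)] The body is arbitrary, $w$ ranges over $H$, and $I\coloneqq(0,\infty]$.
\item[(R)] The body is a body of revolution, the fields $U_\nu$ are axisymmetric,
$w$ ranges over the fields $w(\tau)=Q_\tau v$ with $m$-fold symmetric $v\in\V$,
and $I\coloneqq[-\infty,\infty]$.
\end{itemize}
In case (R), the coefficient $w_k$ has wavenumber $k$ and vanishes unless
$m\mid k$, and $w$ is independent of $\tau$ exactly if $v$ is axisymmetric.

Let $W$ be the space of all $w$ in the respective class with $w_k\in E_N$ for
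$|k|\le\kappa$ and $w_k=0$ for $|k|>\kappa$. In case (R) we take $\kappa$ larger
than all wavenumbers that occur in $E_N$. For $\alpha\in\R$ we define
$F_N(w,\nu,\alpha)$ by letting $(F_N(w,\nu,\alpha)_k,\varphi)$ be the difference of
the two sides of \eqref{eq:modes} for $|k|\le\kappa$ and all $\varphi\in E_N$.
The map $F_N$ commutes with time shifts, and in case (R) also with rotations. So
it maps $W$ into $W$. The space $W$ has the structure required in
Lemma~\ref{lem:circle}, with $W_k$ consisting of the coefficients $w_k$. For
$\nu\in J$ we have $F_N(w,\nu,\alpha)=Aw+O(|w|^2)$, where
\begin{equation}\label{eq:blocks}
A_k=ik\alpha+L_N(\nu)|_{W_k}.
\end{equation}
The zeros of $F_N$ are called \emph{approximate solutions}. In
Section~\ref{sec:fixed} we also need the damped equation
\begin{equation}\label{eq:damped}
F_N(w,\nu,\alpha)+\beta(w-w_0)=0,\qquad\beta\geq0 .
\end{equation}
Multiplying it by $w$, we obtain
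\begin{equation}\label{eq:energy}
\nu\norm w_H^2+\beta\norm{w-w_0}_{L^2(\T\times\Omega)}^2
=\int_\T q_{U_\nu}(w)\dd\tau+\langle g_\nu,w_0\rangle .
\end{equation}

\begin{lem}\label{lem:apriori}
For each compact $J'\subset(0,\infty)$ there are $M$ and $N_0$ such that all
solutions to \eqref{eq:damped} with $N\ge N_0$ and $\nu\in J'$ satisfy
$\norm w_H\le M$, whatever the values of $\kappa$, $\alpha$ and $\beta\ge0$.
\end{lem}

\begin{proof}
Let $\varepsilon\coloneqq\frac14\min J'$, and take $a$ from
Proposition~\ref{prop:known}. The fields $U_\nu-a$, $\nu\in J'$, form a compact
subset of $L^3(\Omega)$, so they can be approximated to any given accuracy by
finitely many fields from $\test$. By \eqref{eq:q.bound} and \eqref{eq:G}, for
$N\ge N_0$ and $\nu\in J'$ there is thus a real $b\in E_N$ with
$\norm b_Y\le C$ and $|q_{U_\nu-a-b}(v)|\le\varepsilon\norm{\nabla v}_2^2$ on
$\V$. We test the equation of order $k=0$ with $b$ and find
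\[
\int_\T q_b(w)\dd\tau=\langle g_\nu,b\rangle-\ell_\nu(w_0,b)\le C(1+\norm w_H).
\]
Since $q_{U_\nu}=q_a+q_b+q_{U_\nu-a-b}$, identity \eqref{eq:energy} yields
$\nu\norm w_H^2\le2\varepsilon\norm w_H^2+C(1+\norm w_H)$.
\end{proof}

We now fix $\kappa$. For fixed large $N$, the approximate solutions with
$\nu\in J$ and $\alpha\in[1/N,N]$ have Fourier coefficients of size $O(1/|k|)$,
uniformly in $\kappa$. As $\kappa\to\infty$, they therefore converge in $H$, along
subsequences, to periodic solutions of the ordinary differential equation
\begin{equation}\label{eq:ODE}
\alpha(\partial_\tau w,\varphi)+\ell_\nu(w,\varphi)+(w\cdot\nabla w,\varphi)=0
\qquad\text{for all }\varphi\in E_N
\end{equation}
in $E_N$. We choose $\kappa=\kappa_N\ge N$ so large that each of these approximate
solutions lies within $1/N$ of a periodic solution to \eqref{eq:ODE}, both in $H$
and in the parameters. This choice is used only in Lemma~\ref{lem:strong}. From
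now on, a \emph{sequence of approximate solutions} is one with $N=N_j\to\infty$.

\begin{lem}\label{lem:limit}
Let $(\nu_j,\alpha_j,w^j)$ be a sequence of approximate solutions with
$(\nu_j,\alpha_j)\to(\nu,\alpha)\in(0,\infty)\times I$. Then a subsequence of
$(w^j)$ converges, weakly in $H$ and strongly in $\norm\cdot_*$, to a solution
$w$ of \eqref{eq:modes} with
\begin{equation}\label{eq:ineq}
\nu\norm w_H^2\le\int_\T q_{U_\nu}(w)\dd\tau+\langle g_\nu,w_0\rangle .
\end{equation}
If the quadratic term in the approximate equation carries a factor
$\sigma_j\to0$ and $(w^j)$ is bounded in $H$, the same holds with this term
omitted from \eqref{eq:modes}.
\end{lem}

\begin{proof}
The sequence is bounded by Lemma~\ref{lem:apriori} or by assumption, so we may
assume that $w^j\rightharpoonup w$ in $H$. For $\varphi\in\test$ and $k\neq0$, the
equation and \eqref{eq:Y} give
\begin{equation}\label{eq:tail}
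|k\alpha_j|\,|(w^j_k,\varphi^{N_j})|\le C(\varphi).
\end{equation}
In case (P) the $\alpha_j$ are bounded away from zero. Hence the functions
$\tau\mapsto(w^j(\tau),\varphi^{N_j})$ are precompact in $L^2(\T)$. By
\eqref{eq:Y} and \eqref{eq:G}, it follows that $(w^j,\varphi)\to(w,\varphi)$ in
$L^2(\T)$. Inequality \eqref{eq:Ehrling}, applied to $w^j(\tau)-w(\tau)$, now
gives $w^j\to w$ in $L^2(\T\times\Omega_R)$ for every $R$. In case (R) this
convergence follows from Rellich's theorem, applied to the profiles. We can thus
pass to the limit in the equation. If $|\alpha|=\infty$, then \eqref{eq:tail}
shows that $w_k=0$ for $k\neq0$. Finally, \eqref{eq:ineq} follows from
\eqref{eq:energy} and Lemma~\ref{lem:compact}.
\end{proof}

The next lemma replaces the Fredholm theory of the time-periodic linear problem.

\begin{lem}\label{lem:collapse}
Let $(\nu_j,\alpha_j,w^j)$ be a sequence of approximate solutions with
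$\nu_j\in J$, $(\nu_j,\alpha_j)\to(\nu,\alpha)\in J\times I$, $w^j\ne0$ and
$\norm{w^j}_*\to0$. Then $U_\nu$ has an admissible eigenpair $(ik\alpha,v)$ for
some integer $k\ge0$, where $ik\alpha\coloneqq0$ if $k=0$. In case (R), the field
$v$ has wavenumber $k$, and $m\mid k$. If $|\alpha|=\infty$, or if
$\norm{w^j-w^j_0}_*=o(\norm{w^j}_*)$, then $k=0$.
\end{lem}

\begin{proof}
Since $g_{\nu_j}=0$, identity \eqref{eq:energy} and Lemma~\ref{lem:compact} show
that $\sigma_j\coloneqq\norm{w^j}_H\to0$. The fields $w^j/\sigma_j$ solve the
approximate equation with the factor $\sigma_j$ in front of the quadratic term.
By Lemma~\ref{lem:limit}, a subsequence converges to some $y\in H$ with
$\norm y_H\le1$ whose coefficients satisfy \eqref{eq:eigen} with $z=ik\alpha$. We
divide \eqref{eq:energy} by $\sigma_j^2$ and use Lemma~\ref{lem:compact} and
Parseval's identity to obtain
\[
\nu=\int_\T q_{U_\nu}(y)\dd\tau=\sum_{k\in\Z}q_{U_\nu}(y_k).
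\]
Thus $y\neq0$ and $\nu\sum_k\norm{\nabla y_k}_2^2\le\sum_kq_{U_\nu}(y_k)$. So some
nonzero coefficient $y_k$ satisfies \eqref{eq:adm}, and we may take $k\ge0$
because $y_{-k}=\overline{y_k}$. Under either of the additional assumptions, $y$
is independent of $\tau$.
\end{proof}

Small limits are strong solutions. The proof follows \cite{Heywood} and, for the
rotation term, \cite{GS05}.

\begin{lem}\label{lem:strong}
For each $\alpha_*>0$ there is $\varepsilon>0$ with the following property. If
$(\nu,\alpha,w)$ is a limit of approximate solutions with $\nu\in J^\circ$,
$\alpha_*<\alpha<\infty$ and $\norm w_H\le\varepsilon$, then
$\nabla w\in L^\infty(\T;L^2(\Omega))$ and $\nabla^2w\in L^2(\T\times\Omega)$.
\end{lem}

\begin{proof}
By \eqref{eq:energy}, Lemma~\ref{lem:compact} and \eqref{eq:q.bound}, the
approximating sequence eventually has norm at most $C\varepsilon$ in $H$. By the
choice of $\kappa_N$, we may replace it by a sequence of periodic solutions $v$
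to \eqref{eq:ODE} with $\norm v_H\le C\varepsilon$. It suffices to bound these
uniformly. In the rest of the proof, norms are taken over $\Omega_{R_N}$.

Let $\mathcal A$ be the Stokes operator on $\Omega_{R_N}$, which maps $E_N$ into
itself. By \cite[Lemma 1]{Heywood},
\[
\Theta\coloneqq\norm{\nabla^2v}_2+\norm{\nabla v}_2\le C(\norm{\mathcal Av}_2+\norm{\nabla v}_2)
\]
with $C$ independent of $N$. Moreover,
$\norm v_\infty+\norm{\nabla v}_3\le C\norm{\nabla v}_2^{1/2}\Theta^{1/2}$. Let
$\mathbf n$ be the outer normal. On the boundary we have $v=0$ and
$\mathbf n\cdot\partial_{\mathbf n}v=0$, so the solenoidal field $\rot v$ is
tangential there. Since $(e_1\wedge x)\cdot\mathbf n=0$ on the outer sphere,
integration by parts gives
\[
|(\rot v,\mathcal Av)|=|(\rot v,\Delta v)|
=\frac12\Bigl|\int_{\partial\Omega}(e_1\wedge x)\cdot\mathbf n\,|\partial_{\mathbf n}v|^2\dd S\Bigr|
\le C\norm{\nabla v}_2\Theta .
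\]
As $\norm{U_\nu}_6+\norm{\nabla U_\nu}_2$ is bounded on $J$, we also have
\[
\norm{U_\nu\cdot\nabla v+v\cdot\nabla U_\nu+v\cdot\nabla v}_2
\le C(1+\norm{\nabla v}_2)\norm{\nabla v}_2^{1/2}\Theta^{1/2}.
\]
We test \eqref{eq:ODE} with $\mathcal Av$. For
$\eta(\tau)\coloneqq\norm{\nabla v(\tau)}_2^2$, Young's inequality yields
\[
\alpha\eta'+\nu\norm{\mathcal Av}_2^2\le C(\eta+\eta^3).
\]
The mean of $\eta$ is at most $C\varepsilon^2$, so $\eta\le C\varepsilon^2$ at some
time. Starting from this time, we have
$\eta\le C(1+\alpha_*^{-1})\varepsilon^2$ during one period for as long as
$\eta\le1$. For small $\varepsilon$ this gives $\eta<1$ on $\T$. Integration over
$\T$ then bounds $\mathcal Av$, and hence $\nabla^2v$, in $L^2$.
\end{proof}

\section{Existence of global branches}\label{sec:global}

We prove Theorem~\ref{thm:P} in case (P) and Theorem~\ref{thm:R} in case (R).
The separation argument in Step~2 is that of Rabinowitz \cite{Rabinowitz}.

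\begin{proof}[Proof of Theorems \ref{thm:P} and \ref{thm:R}]
\emph{Step 1: The solution sets.} We work with triples $(\nu,\alpha,w)$, where
$\nu>0$, $\alpha\in I$ and $w$ belongs to the respective class, and we use the
metric \eqref{eq:metric} with $w$ in place of $u$. The correspondence
$u=U_\nu+w$ is a homeomorphism. Let $\cZ$ be the set of all limits of sequences
of approximate solutions. It is closed and invariant under time shifts. By
Lemma~\ref{lem:limit} and a diagonal argument, its elements are weak solutions
that satisfy \eqref{eq:ineq}, and its part over a compact subset of
$(0,\infty)\times I$ is compact and bounded in $H$. At $\nu=\nu_1$,
inequality \eqref{eq:ineq} and Hardy's inequality give
$\nu_1\norm w_H^2\le2\sup(|x||U_*|)\norm w_H^2$. Hence
\begin{equation}\label{eq:barrier}
(\nu_1,\alpha,w)\in\cZ\quad\Longrightarrow\quad w=0 .
\end{equation}

Let $\cS$ be the closure of the set of points of $\cZ$ for which $w$ depends on
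$\tau$, and let $\cT\coloneqq J^\circ\times I\times\{0\}$. Let $\cH$ consist of the
points $(\nu,\alpha,0)\in\cT$ with finite $\alpha$ such that $U_\nu$ has an
admissible eigenpair $(ik\alpha,v)$ with $k\ge1$. In case (R) we require in
addition that $v$ has wavenumber $k$ and that $m\mid k$.

In case (P), the set $\cH$ is closed and discrete by (H1), and we let $\cH_1$ be
the finite subset that corresponds to $k=1$. In case (R), the set $\cH$ is compact
by Lemma~\ref{lem:pairs} and the hyperbolicity of $U_{\nu_\pm}$, and we let
$\cH_1\coloneqq\cH$.

The hypothesis on the eigenvalue zero excludes $k=0$ in
Lemma~\ref{lem:collapse}. This gives the following statement.
\begin{quote}
$(*)$ If a point of $\cT$ is the limit of approximate solutions with $w\ne0$, or
of points of $\cZ$ with $w\neq0$, then it belongs to $\cH$. It is never the limit
of such points for which $w$ is independent of $\tau$.
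\end{quote}
For points $(\nu_j,\alpha_j,w^j)$ of $\cZ$, one applies the lemma to approximate
solutions at distance less than $\norm{w^j}_*/j$ from them. In particular,
$\cS\cap\cT\subset\cH$.

Let $\cX$ be the union of the sets $\{|\alpha|=\infty\}$ and
$\{w=0,\ \nu\notin J^\circ\}$ and of the set of points of $\cZ$ for which $w$ is
nonzero and independent of $\tau$. By $(*)$, the set $\cX$ is closed, and every
point of $\cS\cap\cX$ is a steady flow other than the flows $U_\nu$ with
$\nu\in J^\circ$. In case (R) this flow is axisymmetric. Clearly
$\cX\cap\cH=\emptyset$.

We call a connected component of $\cS$ \emph{trapped} if it does not meet $\cX$,
if $\inf\nu>0$ on it, and, in case (P), if $\inf\alpha>0$ on it. We claim that
some component that meets $\cH_1$ is not trapped. Assume the contrary.

\emph{Step 2: An isolating neighborhood.} By \eqref{eq:barrier}, we have
$\nu<\nu_1$ on each component that meets $\cH_1$, so these components are compact.
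In a locally compact metric space, a compact component has arbitrarily small
neighborhoods that are both compact and open; see \cite{Whyburn}. Since
$\cS\cap\cH_1$ is compact, there is thus a compact, relatively open set
$\cK\subset\cS$ that contains $\cS\cap\cH_1$ and does not meet $\cX$. It is
invariant under time shifts, because their orbits are connected. The set
$\cK_1\coloneqq\cK\cup\cH_1$ is compact and disjoint from $\cX$. It is also
disjoint from
\[
(\cS\cup\cH)\setminus\cK_1=(\cS\setminus\cK)\cup(\cH\setminus\cK_1),
\]
which is closed because $\cH\setminus\cK_1$ is closed in case (P) and empty in
case (R). Let $\cO$ be the open $\delta$-neighborhood of $\cK_1$. For small
$\delta$, the parameters $(\nu,\alpha)$ in $\overline\cO$ stay in a compact subset
of $(0,\infty)\times(I\cap\R)$, and
\begin{equation}\label{eq:isolating}
\overline\cO\cap\cX=\emptyset,\qquad
\partial\cO\cap(\cS\cup\cH)=\emptyset,\qquad\cH_1\subset\cO .
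\end{equation}

\emph{Step 3: The degrees vanish.} We show that, for large $N$,
Lemma~\ref{lem:circle} applies to $F_N$ with $p=(\nu,\alpha)$ and with the part of
$\cO$ on which $w\in W$. This set is bounded, open and invariant, and its
boundary lies in $\partial\cO$. The points of $\overline\cO$ with $w=0$ have
$\nu\in J^\circ$, so the expansion with the blocks \eqref{eq:blocks} is valid near
them. By Lemma~\ref{lem:pairs}, for large $N$ the block $A_0$ is invertible for
all $\nu\in J$, and so its determinant has one sign.

Suppose that (a) fails for infinitely many $N$. By Lemma~\ref{lem:limit}, the
corresponding time-independent approximate solutions with $w\neq0$ accumulate at
a time-independent point of $\cZ\cap\overline\cO$. This point is not in $\cX$, so
it lies in $\cT$. This contradicts $(*)$.

Suppose that there are approximate solutions with $w\ne0$ on $\partial\cO$ for
infinitely many $N$. They accumulate at a point of $\cZ\cap\partial\cO$. It is not
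in $\cS$, so it is independent of $\tau$. It is not in $\cX$, so it lies in $\cT$.
By $(*)$ it belongs to $\cH$, which contradicts \eqref{eq:isolating}.

Finally, suppose that a block $A_{k_N}$ with $k_N\geq1$ is singular at a point
$(\nu_N,\alpha_N,0)\in\partial\cO$ for infinitely many $N$. We apply
Lemma~\ref{lem:pairs} with $z=ik_N\alpha_N$. Along a subsequence $k_N$ is
constant: in case (P) because $\alpha_N$ is bounded away from zero, and in case
(R) because $k_N$ is the wavenumber. We again obtain a point of
$\cH\cap\partial\cO$, which is impossible. Hence (b) holds, and
\begin{equation}\label{eq:deg.zero}
\deg(\det A_k,D,0)=0\quad\text{for all }k\geq1,\qquad
D\coloneqq\{(\nu,\alpha):(\nu,\alpha,0)\in\cO\}.
\end{equation}

\emph{Step 4: One degree does not vanish.} Let $k=1$ in case (P) and $k=m$ in
case (R). The function $\det A_k$ on $J\times\R$ equals $\Pi_\nu(ik\alpha)$, where
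$\Pi_\nu(z)\coloneqq\det(z+L_N(\nu)|_{W_k})$ is a monic polynomial of some degree
$r$. By Proposition~\ref{prop:count}, for large $N$ the polynomials
$\Pi_{\nu_\pm}$ have no imaginary roots and $n_\pm$ roots with $\re z>0$. Here
$n_\pm=n(U_{\nu_\pm})$ in case (P) and $n_\pm=n_m(U_{\nu_\pm})$ in case (R). As
$\alpha$ runs through $\R$, the argument of $\Pi_{\nu_\pm}(ik\alpha)$ changes by
$\pi(r-2n_\pm)$. For large $|\alpha|$ the argument is almost independent of $\nu$.
Therefore
\begin{equation}\label{eq:deg.strip}
\bigl|\deg(\det A_k,J^\circ\times\R,0)\bigr|=|n_+-n_-|\neq0 .
\end{equation}
By Lemma~\ref{lem:pairs}, for large $N$ all zeros of $\det A_k$ in
$J\times(I\cap\R)$ are close to $\cH_1$, and so they lie in $D$. In case (R),
\eqref{eq:deg.strip} thus contradicts \eqref{eq:deg.zero}. In case (P) there are
no zeros with $\alpha=0$, and
$\det A_1(\nu,-\alpha)=\overline{\det A_1(\nu,\alpha)}$. Reflection and
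conjugation both reverse orientation, so the two half-strips contribute equally
to \eqref{eq:deg.strip}. This contradicts \eqref{eq:deg.zero} as well, and the
claim is proved.

\emph{Step 5: Conclusion.} Let $\cC$ be a component of $\cS$ that meets $\cH_1$
and is not trapped. In case (P), the latter property is statement (c) of
Theorem~\ref{thm:P}, and statement (a) follows from $\cS\cap\cT\subset\cH$. In
case (R), either $\cC$ meets $\cX$, which gives alternative ii.\ of
Theorem~\ref{thm:R}, or $\cC\cap\cX=\emptyset$ and $\inf\nu=0$ on $\cC$. In the
latter situation, connectedness yields a point of $\cC$ for every
$\nu\le\nu_-$. This point is not axisymmetric, since otherwise it would belong to
$\cX$.

A component contained in $\cH$ would be trapped. So $\cC\cap\cH$ is a closed,
nonempty, proper subset of the connected set $\cC$, and some point of $\cH$ is a
limit of points of $\cC\setminus\cH$. In case (P) this holds for every point of
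$\cC\cap\cH_1$, because $\cH$ is discrete. The approximating points do not lie in
$\cT$, and eventually they do not lie in $\cX$. Hence they depend on $\tau$. By
\eqref{eq:ineq} and Lemma~\ref{lem:compact} they satisfy $\norm w_H\to0$. In case
(P) they are eventually strong solutions by Lemma~\ref{lem:strong}. In case (R),
all elements of $\cC$ are smooth by \eqref{eq:wave}.
\end{proof}

\section{Rotating waves at a fixed Reynolds number}\label{sec:fixed}

Here the role of the viscosity as a parameter is taken over by an artificial
damping. It acts only on the non-axisymmetric part of the flow, so it creates no
new axisymmetric solutions.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We use case (R) with $J=\{\nu\}$ and $U_\nu=U$. Suppose that the assertion is
false, so that $U$ is the only $m$-fold symmetric rotating wave.

For large $N$, the only approximate solution is then $w=0$, for all
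$\alpha\in\R$. Otherwise Lemma~\ref{lem:limit} yields a sequence of nonzero
approximate solutions that converges to a rotating wave $U+w$ with
$\alpha\in[-\infty,\infty]$. By assumption $w=0$, and Lemma~\ref{lem:collapse}
gives a neutral eigenvalue of $U$, which contradicts hyperbolicity. We fix $N$ so
large that this statement, Proposition~\ref{prop:count} and
Lemma~\ref{lem:apriori} all apply.

Consider the map
\[
F(w,\beta,\alpha)\coloneqq F_N(w,\nu,\alpha)+\beta(w-w_0)
\]
with the parameters $p=(\beta,\alpha)$. Its linearization at $w=0$ has the blocks
\[
A_0=L_N(\nu)|_{W_0},\qquad A_k=\beta+ik\alpha+L_N(\nu)|_{W_k}\quad(k\ge1).
\]
For $\beta\geq0$, its zeros satisfy $\norm w_H\le M$ by Lemma~\ref{lem:apriori}.
A zero in $W_0$ is an approximate solution, so it equals $0$. By equivariance, the
components $F_N(w,\nu,0)_k$ with $k\ge1$ vanish on $W_0$. On the ball
$\norm w_H\le M+1$ they are therefore bounded by $C\norm{w-w_0}_H$. A zero of $F$
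in this ball thus satisfies
\[
|\beta+i\alpha|\,\norm{w-w_0}_H\le C\norm{w-w_0}_H .
\]
Consequently there is $\Lambda>0$ such that, for $|\beta+i\alpha|\ge\Lambda$, the
only zero in the ball is $w=0$ and all blocks $A_k$ are invertible. The same
holds for $\beta=0$ by the choice of $N$. Hence Lemma~\ref{lem:circle} applies to
\[
\cO\coloneqq\{w\in W:\norm w_H<M+1\}\times D,\qquad
D\coloneqq(0,\Lambda)\times(-\Lambda,\Lambda),
\]
and it shows that $\deg(\det A_m,D,0)=0$. On the other hand, $\det A_m$ is the
polynomial $\det(z+L_N(\nu)|_{W_m})$ evaluated at $z=\beta+im\alpha$. By the
argument principle and Proposition~\ref{prop:count}, its degree on $D$ equals
$n_m(U)\geq1$. This contradiction proves the theorem.
\end{proof}

\end{document}
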